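\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Op}{\mathsf H_{\alpha,\cC}}
\newcommand{\sK}{\mathsf K_\gamma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\emph{Step #1.}}}
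\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Individual bound states of $\delta$-interactions on cones]{Asymptotics of the individual bound states of Schr\"odinger operators with $\delta$-interactions on conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an attractive $\delta$-interaction on a cone in $\R^d$, $d\ge3$, whose cross section is a $C^{1,1}$ hypersurface of the unit sphere, with or without boundary. If its mean curvature has some positive Sobolev regularity, the eigenvalue counting function obeys a logarithmic law with bounded remainder. Moreover, the binding energies are given by the zeros of a finite determinant, up to a relative error that is exponentially small in the index. For a circular cone in $\R^3$ they are asymptotic to a geometric sequence. Without the additional regularity the leading term persists, but no better remainder estimate holds in general. The case with boundary proves a conjecture of Ourmi\`eres-Bonafos and Pankrashkin for $\delta$-interactions.
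\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An attractive $\delta$-interaction of strength $\alpha$ keeps a quantum particle near a hypersurface without confining it there. Bending the hypersurface can create bound states; see the monograph \cite{EK15}. On a cone the curvature induces an attraction of inverse-square type, which is the borderline between finitely and infinitely many bound states.

In dimension three, a circular cone of half-aperture $\theta$ carries infinitely many eigenvalues below the threshold $-\alpha^2/4$ \cite{BEL14}. Lotoreichik and Ourmi\`eres-Bonafos \cite{LO16} proved that the number of those below $-\alpha^2/4-E$ is equivalent to $\frac{\cot\theta}{4\pi}|\ln E|$ as $E\to0+$. Ourmi\`eres-Bonafos and Pankrashkin \cite{OP18} extended this law to cones over arbitrary $C^4$ loops, and Egger, Kerner and Pankrashkin \cite{EKP20} to regular potentials concentrated near such cones. In all these works the remainder is $o(|\ln E|)$, which fixes the $n$-th binding energy only up to a factor $e^{o(n)}$. For cones over open arcs even the leading term was left open. It is conjectured in \cite[\S1.1]{OP18} that it is governed by an operator on the arc with Dirichlet conditions.

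In dimension $d\ge4$, circular cones have no discrete spectrum \cite{LO16}. We know of no counting law for other cross sections.

More is known for potentials that are asymptotically homogeneous of degree $-2$. Hassell and Marshall \cite{HM08} sharpened the logarithmic law of Kirsch and Simon \cite{KS88} to a bounded remainder. They also showed that the eigenvalues are asymptotic to a geometric sequence when $d=3$, the potential is exactly homogeneous near infinity, one angular mode is supercritical and all others are subcritical.

Here we obtain the asymptotics of the individual eigenvalues for cones in every dimension $d\ge3$. The cross section may have a boundary, and any number of supercritical and critical modes is allowed.

\subsection{Hamiltonians with $\delta$-interactions on conical surfaces}
Let $d\ge3$ and let $\Sigma\subset\Sp^{d-1}$ be an embedded $C^{1,1}$ hypersurface with a continuous unit normal $n$. A \emph{cross section} is a non-empty, relatively compact open set $\gamma\subset\Sigma$ whose boundary in $\Sigma$ is Lipschitz or empty. Put $\cC:=\{ry: r>0,\ y\in\gamma\}$ and, for $\alpha>0$,
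\[
Q_{\alpha,\cC}[u]:=\|\nabla u\|^2_{L^2(\R^d)}-\alpha\|u\|^2_{L^2(\cC)},\qquad u\in H^1(\R^d).
\]
The trace inequality on the sphere and Hardy's inequality give $\|u\|^2_{L^2(\cC)}\le C\|u\|\|\nabla u\|$. Hence this form is closed and semibounded. We denote its operator by $\Op$.

Let $\kappa_1,\dots,\kappa_{d-2}\in L^\infty(\gamma)$ be the principal curvatures of $\gamma$ in the sphere and $\kappa:=\sum_i\kappa_i$. The effective operator in $L^2(\gamma)$ is
\[
\sK:=-\Delta_\gamma+V,\qquad V:=\frac{\kappa^2}4-\frac12\sum_i\kappa_i^2+\frac{(d-3)^2}4,
\]
with form domain $H^1_0(\gamma)$. For loops in $\Sp^2$ it is the operator $-\partial_s^2-\kappa^2/4$ of \cite{OP18}.

\subsection{Notations and main results}
We write $E_1\le E_2\le\dots$ for the eigenvalues of $\Op$ below its essential spectrum and $\cN_\lambda(\Op)$ for the number of those below $\lambda$. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\sK$, let $m\ge0$ be the number of non-positive ones, and set
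\[
\nu_j:=\sqrt{-\lambda_j}\quad(j\le m),\qquad \sA_\gamma:=\frac1{2\pi}\sum_{j=1}^m\nu_j .
\]
Multiplicities are always counted. The sharp results use the condition
\begin{equation}\label{R}
\kappa\in H^\beta(\gamma)\ \text{ for some }\beta\in(0,1],\quad\text{with }\beta\le\tfrac12\text{ if }\partial\gamma\ne\varnothing .
\end{equation}
It holds whenever $\Sigma$ is of class $C^{2,\varepsilon}$, and also for $C^1$ curves made of finitely many circular arcs.

\begin{thm}\label{th:count}
For every $d\ge3$, $\alpha>0$ and every cross section $\gamma$:
\begin{enumerate}[\rm(i)]
\item $\sigma_{\rm ess}(\Op)=[-\alpha^2/4,+\infty)$;
\item $\cN_{-\alpha^2/4-E}(\Op)=\sA_\gamma|\ln E|+o(|\ln E|)$ as $E\to0+$;
\item under \eqref{R}, $\cN_{-\alpha^2/4-E}(\Op)=\sA_\gamma|\ln E|+O(1)$. In particular, the discrete spectrum is then infinite if and only if $\lambda_1<0$.
\end{enumerate}
\end{thm}

For $d=3$ and an arc, (ii) is the $\delta$-interaction part of the conjecture in \cite{OP18}. As an example, a circular cone with a sector removed has only finitely many bound states, since then $\lambda_1>(1-\cos^2\theta)/(4\sin^2\theta)>0$.

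In higher dimensions the absence of bound states depends on the cross section. By the Gauss equation, $4V=\operatorname{Scal}_\gamma-\sum_i\kappa_i^2-(d-3)$. For $d=4$, a constant test function and the Gauss--Bonnet theorem thus give $\lambda_1<0$ for every smooth closed surface of positive genus. For any $d\ge4$, the cross section $\Sp^1(a)\times\Sp^{d-3}(\sqrt{1-a^2})$ has $V=-\frac1{4a^2}+O(1)$, so $\lambda_1<0$ for small $a$.

Condition \eqref{R} cannot be dropped, even for $C^2$ loops.

\begin{prop}\label{pr:sharp}
Let $d=3$, $\alpha>0$, and let $\varrho$ be a positive function with $\varrho(E)=o(|\ln E|)$. Arbitrarily $C^2$-close to any circle there is a $C^2$ loop $\gamma$ such that
\[
\liminf_{E\to0+}\frac{\cN_{-\alpha^2/4-E}(\Op)-\sA_\gamma|\ln E|}{\varrho(E)}=-\infty .
\]
\end{prop}

To state the main result, let $\Theta(\tau):=\diag(\Theta_1(\tau),\dots,\Theta_m(\tau))$, where
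\[
\Theta_j(\tau):=e^{2\ii\nu_j\tau}\ \text{ if }\nu_j>0,\qquad \Theta_j(\tau):=\frac{\tau-\ii}{\tau+\ii}\ \text{ if }\nu_j=0 .
\]
Given a unitary $m\times m$ matrix $U$, we call \emph{roots} the positive solutions $\tau_1\le\tau_2\le\dots$ of
\begin{equation}\label{secular}
\det\big(I-U\Theta(\tau)\big)=0,
\end{equation}
each repeated $\dim\ker(I-U\Theta(\tau))$ times.

\begin{thm}\label{th:main}
Assume \eqref{R} and $\lambda_1<0$, and set $\mu_*:=\min\{\beta,\sqrt{\lambda_{m+1}}\}$. There are a unitary matrix $U$ and an integer $n_0$, depending only on $\gamma$, such that for every $\mu\in(0,\mu_*)$
\[
E_n=-\frac{\alpha^2}4-\frac{\alpha^2}4\,e^{-2\tau_{n+n_0}}\Big(1+O\big(e^{-2\mu\tau_{n+n_0}}\big)\Big),\qquad n\to\infty .
\]
Moreover, $\tau_n=n/(2\sA_\gamma)+O(1)$.
\end{thm}

The matrix $U$ describes the reflection of threshold solutions at the vertex. If all $\nu_j$ are positive, \eqref{secular} has the form of the secular equation of a quantum graph \cite{KoS99}. If $m=1$, the roots form an arithmetic progression. For the circular cone we have $\beta=1$, $\lambda_1=-\frac14\cot^2\theta$ and $\lambda_2=1+\frac34\cot^2\theta$, which gives the following refinement of the main theorem of \cite{LO16}.

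\begin{cor}
Let $\cC\subset\R^3$ be the circular cone of half-aperture $\theta\in(0,\pi/2)$ and let $\mathsf q:=e^{-4\pi\tan\theta}$. There is $c(\theta)>0$ such that, for every $\varepsilon>0$,
\[
E_n=-\frac{\alpha^2}4\Big(1+c(\theta)\,\mathsf q^{\,n}+O\big(\mathsf q^{(2-\varepsilon)n}\big)\Big),\qquad n\to\infty .
\]
\end{cor}

We do not compute $U$ or $c(\theta)$ in closed form, and we do not prove that $\mu_*$ is optimal.

The plan of the proof of Theorem~\ref{th:main} comes from \cite{HM08}. An index argument produces threshold solutions, these are glued to Macdonald functions, and the bounded remainder rules out further eigenvalues. Since the variables do not separate here, we work with quadratic forms and an approximate decomposition into channels. Its basis is a strong coupling problem on the sphere, related to \cite{EY02,DEKP16}. As in \cite{DEKP16}, the Dirichlet condition appears because the complement of $\gamma$ acts as a high barrier. The weighted spaces with detached asymptotics are of the kind used in \cite{NP94}.

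\subsection{Organisation of the paper}
Section~\ref{s:2} introduces the channels and proves Theorem~\ref{th:count}. Theorem~\ref{th:main} is proved in Section~\ref{s:3} and Proposition~\ref{pr:sharp} in Section~\ref{s:4}. Appendix~\ref{s:A} contains the construction of the transverse modes.

\section{Channel decomposition and its first applications}\label{s:2}

\subsection{Logarithmic spherical coordinates}
By dilation, $\Op$ is unitarily equivalent to $\frac{\alpha^2}4\mathsf H_{2,\cC}$. Let $\cH:=L^2(\Sp^{d-1})$, with norm $\|\cdot\|$ and inner product $\ps\cdot\cdot$. Throughout, $r=e^x$, and a prime on a function of $x$ denotes $\partial_x$. The substitution $u(ry)=r^{-(d-2)/2}w(x,y)$ turns $\mathsf H_{2,\cC}+1$ into the operator $\sT$ in $\fH:=L^2(\R,e^{2x}\dd x;\cH)$ with the form
\begin{gather*}
q[w]:=\int_\R\big(\|w'\|^2+h_x[w]\big)\dd x,\\
h_x[v]:=\|\nabla v\|^2+\Big(\frac{(d-2)^2}4+r^2\Big)\|v\|^2-2r\|v\|^2_{L^2(\gamma)},\qquad v\in H^1(\Sp^{d-1}).
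\end{gather*}
Let $N(\tau)$ be the rank of the spectral projector of $\sT$ on $(-\infty,-e^{-2\tau})$. It is the counting function in Theorem~\ref{th:count} for $E=\frac{\alpha^2}4e^{-2\tau}$.

\subsection{Transverse modes}
The following proposition is proved in Appendix~\ref{s:A}.

\begin{prop}\label{pr:trans}
There is $C_0>0$ such that $\|v\|_x^2:=h_x[v]+C_0\|v\|^2\ge\|v\|^2$ for all $x\in\R$. There are also $M>m$, $x_0>0$, a continuous non-increasing function $\eta(x)\to0$, and orthonormal functions $\psi_1(x),\dots,\psi_M(x)$, $x\ge x_0$, with the following properties.
\begin{enumerate}[\rm(i)]
\item Each $\psi_j$ is continuous with values in $H^1(\Sp^{d-1})$ and $C^2$ with values in $\cH$, and $\|\psi_j\|_x+\|\psi_j'\|+\|\psi_j''\|\le C$.
\item The quantity $|\ps{\psi_j'}v|+|h_x[\psi_j,v]-\ps{\psi_j''+\lambda_j\psi_j}v|$ is at most $C\eta\|v\|_x$ for every $v$, and at most $C\eta^2$ for $v=\psi_i$.
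\item If $v\perp\psi_1,\dots,\psi_M$, then $h_x[v]-\|v\|^2\ge\frac12\|v\|_x^2$.
\end{enumerate}
Under \eqref{R} one can take $\eta(x)=e^{-\beta x}$.
\end{prop}

By the trace inequality, $\|\cdot\|_x$ is equivalent to the $H^1$ norm, uniformly for $x$ bounded above. For the same reason, after increasing $x_0$, we have $h_x\ge c\|\cdot\|_x^2$ for $x\le-x_0$. Let $\cV$ be the Hilbert space of locally $H^1$ functions on $\R\times\Sp^{d-1}$ with finite norm
\[
\|w\|_\cV^2:=\int_\R\big(\|w'\|^2+\|w\|_x^2\big)\dd x .
\]
The form $q$ is bounded on $\cV$, and the form domain of $\sT$ is $\dom q=\cV\cap\fH$.

Fix $p\le M$ and $x_1\ge x_0$. Define the isometries $\Psi(x):\C^p\to\cH$ by $\Psi f:=\sum_{j\le p}f_j\psi_j$, and put
\[
\Lambda:=\diag(\lambda_1,\dots,\lambda_p),\qquad \fa[f,g]:=\int_{x_1}^\infty\big(f'\cdot\overline{g'}+\Lambda f\cdot\overline g\big)\dd x .
\]
Functions $f$ with $f(x_1)=0$ are extended by zero to $x<x_1$.

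\begin{lem}\label{le:R}
For $f\in H^1_0(x_1,\infty;\C^p)$ and $w\in\cV$,
\begin{equation}\label{proj}
q[\Psi f,w]=\fa[f,\Psi^*w]+R[f,w],
\end{equation}
where $R[f,w]:=\int\big(h_x[\Psi f,w]-\ps{\Psi\Lambda f+\Psi''f+2\Psi'f'}w\big)\dd x$ satisfies
\begin{equation}\label{Rest}
|R[f,w]|\le C\!\int\!\eta\,(|f|+|f'|)\|w\|_x\dd x,\quad |R[f,\Psi g]|\le C\!\int\!\eta^2(|f|+|f'|)|g|\dd x .
\end{equation}
The constant does not depend on $x_1$. If one of $f,w$ vanishes for large $x$, no condition at $+\infty$ is needed on the other.
\end{lem}

\begin{proof}
We have $\ps{(\Psi f)'}{w'}=f'\cdot\overline{(\Psi^*w)'}-\ps{\Psi'f'}w+\ps{\Psi'f}{w'}$. Integrating the last term by parts gives \eqref{proj}. The bounds follow from Proposition~\ref{pr:trans}\,(ii).
\end{proof}

\subsection{Splitting of the form}

\begin{lem}\label{le:split}
Let $p=M$. There is $C_1>0$ with the following property, where $\vartheta:=C_1\eta^2$. For every $x_1\ge x_0$ there are $c>0$ and a closed subspace $\cV_1\subset\cV$ of finite codimension such that, for $w\in\cV_1$, the function $f:=\Psi^*w|_{(x_1,\infty)}$ belongs to $H^1_0$ and, for $0\le\mu\le1$,
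\[
q[w]-\mu^2\!\int_0^\infty\!\|w\|^2\dd x\ge\sum_{j=1}^M\int_{x_1}^\infty\!\Big((1-\vartheta)|f_j'|^2+(\lambda_j-\mu^2-\vartheta)|f_j|^2\Big)\dd x+c\|w-\Psi f\|_\cV^2 .
\]
\end{lem}

\begin{proof}
First impose the $M$ conditions $\Psi^*w(x_1)=0$ and put $v:=w-\Psi f$. The map $w\mapsto v$ is bounded into $\cV$, and $\Psi^*v=0$ for $x\ge x_1$. By Lemma~\ref{le:R},
\[
q[w]=\fa[f,f]+R[f,\Psi f]+2\Re R[f,v]+q[v],
\]
and, if $C_1$ is large,
\begin{equation}\label{Rsmall}
|R[f,\Psi f]|+2|R[f,v]|\le\int_{x_1}^\infty\Big(\vartheta\,(|f|^2+|f'|^2)+\tfrac14\|v\|_x^2\Big)\dd x .
\end{equation}
Use Proposition~\ref{pr:trans}\,(iii) for $x\ge x_1$ and $h_x\ge c\|\cdot\|_x^2$ for $x\le-x_1$. This gives the claimed inequality with an extra term $-(C_0+1)\int_{-x_1}^{x_1}\|v\|^2\dd x$ on the right. By Rellich's theorem that term is a compact form on $\cV$. It is therefore absorbed by $\frac c2\|v\|_\cV^2$ once finitely many further conditions are imposed.
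\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}\label{ss:count}
\step1 Take $x_1$ so large that $\vartheta\le\frac12$ and $\vartheta<\lambda_{m+1}$ on $[x_1,\infty)$. Let $n_j^\pm(\tau)$ be the number of negative eigenvalues of the scalar form
\[
\int_{x_1}^\infty\Big((1\pm\vartheta)|f'|^2+\big(\lambda_j\pm\vartheta+e^{2(x-\tau)}\big)|f|^2\Big)\dd x,\qquad f(x_1)=0 .
\]
Apply the min-max principle to $q+e^{-2\tau}\|\cdot\|^2_\fH$. For the lower bound use the test functions $\Psi f$ and \eqref{Rsmall} with $v=0$. For the upper bound use Lemma~\ref{le:split} with $\mu=0$ and $\|w\|_\fH\ge\|e^xf\|_{L^2}$. We obtain
\begin{equation}\label{sandwich}
\sum_{j=1}^Mn_j^+(\tau)\le N(\tau)\le C+\sum_{j=1}^Mn_j^-(\tau).
\end{equation}

\step2 If $\lambda_j>0$, then $n_j^\pm=0$. Let $\lambda_j<0$. By Sturm's theorem, $n_j^\pm(\tau)$ is the number of zeros in $(x_1,\infty)$ of the solution $f$ of the Euler--Lagrange equation with $f(x_1)=0$. There is at most one zero beyond $\tau+C$, where the potential is positive. The Pr\"ufer angle, defined by $\cot\varphi=(1\pm\vartheta)f'/(\nu_jf)$, satisfies
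\[
\varphi'=\frac{\nu_j}{1\pm\vartheta}\cos^2\varphi+\frac{\nu_j^2\mp\vartheta-e^{2(x-\tau)}}{\nu_j}\sin^2\varphi=\nu_j+O\big(\vartheta+e^{2(x-\tau)}\big).
\]
Hence $n_j^\pm(\tau)=\nu_j\tau/\pi+O\big(1+\int_{x_1}^{\tau+C}\vartheta\big)$. The error is $o(\tau)$ in general and $O(1)$ under \eqref{R}.

Now let $\lambda_j=0$. Comparison with an arbitrarily small negative value of $\lambda_j$ gives $n_j^\pm=o(\tau)$. Under \eqref{R} we may assume $\vartheta\le1/(8x^2)$ on $[x_1,\infty)$, and then $n_j^\pm=0$ by Hardy's inequality.

With \eqref{sandwich}, this proves (ii) and (iii). It also shows that $\sigma_{\rm ess}(\sT)\subset[0,\infty)$.

\step3 Let $\xi\ge0$, let $b\in C_0^\infty(1,2)$ have $L^2$ norm one, and put $f_n:=(nr)^{-1/2}e^{\ii\xi r}b(r/n)$. Then $\|f_n\psi_1\|_\fH=1$, and $e^{-2x}(-f_n''+\lambda_1f_n)-\xi^2f_n$ has norm $O(1/n)$ in $L^2(e^{2x}\dd x)$. Moreover $|f_n|+|f_n'|\le C$, and $f_n$ is supported in $[\ln n,\ln 2n]$. Lemma~\ref{le:R} with $p=1$ gives
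\[
\big|q[f_n\psi_1,\phi]-\xi^2(f_n\psi_1,\phi)_\fH\big|\le C\big(n^{-1}+\eta(\ln n)\big)\big(\|\phi\|_\cV+\|\phi\|_\fH\big),\qquad\phi\in\dom q .
\]
The last factor is equivalent to the form norm, so $\xi^2\in\sigma(\sT)$. This proves (i). \qed

\section{Asymptotics of the individual eigenvalues}\label{s:3}

In this section we assume \eqref{R} and $\lambda_1<0$. We take $\eta=e^{-\beta x}$, $p=m$ and $0<\mu<\mu_*$, and we write $L:=-\partial_x^2+\Lambda$.

\subsection{Proof of Theorem~\ref{th:main}}
We use two propositions, proved in Subsections~\ref{ss:1D} and~\ref{ss:quasi}.

\begin{prop}\label{pr:roots}
For any unitary $U$, the number of roots in $(t,t']$ equals $2\sA_\gamma(t'-t)+O(1)$, uniformly in $0\le t<t'$.
\end{prop}

\begin{prop}\label{pr:window}
There is a unitary $U$, independent of $\mu$, with the following property. Fix $c_0>0$. Let $t<t'\le t+3$ be at distance at least $c_0$ from all roots, with $t$ large. Let $\mathcal I:=\{n:t<\tau_n<t'\}$, and let $P$ be the spectral projector of $\sT$ on $[-e^{-2t},-e^{-2t'})$. Then:
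\begin{enumerate}[\rm(i)]
\item $\rank P\ge\#\mathcal I$;
\item if $\rank P=\#\mathcal I$, the eigenvalues of $\sT$ on the range of $P$ are, in increasing order, $-e^{-2\tau_n}+O(t^Ce^{-2(1+\mu)t})$, $n\in\mathcal I$.
\end{enumerate}
\end{prop}

By Proposition~\ref{pr:roots}, $\tau_n=n/(2\sA_\gamma)+O(1)$, and the number of roots in a unit interval is bounded. So there are $c_0>0$ and points $t_i\in[2i,2i+1]$ at distance at least $c_0$ from all roots. Consider the integers
\[
N(t_i)-\#\{n:\tau_n<t_i\}.
\]
They are bounded, by Theorem~\ref{th:count}\,(iii) and Proposition~\ref{pr:roots}. They are eventually non-decreasing, by Proposition~\ref{pr:window}\,(i). Hence they are eventually equal to a constant $-n_0$.

Thus Proposition~\ref{pr:window}\,(ii) applies to $(t_i,t_{i+1})$ for all large $i$, and it pairs the $n$-th eigenvalue of $\sT$ with $\tau_{n+n_0}$. As $\mu<\mu_*$ is arbitrary, the factor $t^C$ can be dropped. Rescaling proves Theorem~\ref{th:main}. \qed

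\subsection{Auxiliary one-dimensional problems}\label{ss:1D}

\begin{proof}[Proof of Proposition~\ref{pr:roots}]
The analytic unitary family $U\Theta(\tau)$ has analytic eigenvalues $e^{\ii\varphi_j(\tau)}$ and analytic orthonormal eigenvectors $b_j(\tau)$ \cite[Ch.~II]{K}. The matrix $G:=-\ii\Theta^{-1}\Theta'$ is diagonal, with positive entries $2\nu_j$ or $2/(1+\tau^2)$. Differentiation gives $\varphi_j'=Gb_j\cdot\overline{b_j}>0$ and $\sum_j\varphi_j'=\operatorname{tr}G$. The roots are the points where some $\varphi_j$ crosses $2\pi\mathbb Z$. Their number in $(t,t']$ therefore differs by at most $m$ from $\frac1{2\pi}\int_t^{t'}\operatorname{tr}G=2\sA_\gamma(t'-t)+O(1)$.
\end{proof}

Let $\cS$ be the $2m$-dimensional space of solutions of $LF=0$ on $\R$. We use coordinates $(a,b)\in\C^m\times\C^m$ on $\cS$, defined by $F_j=a_j\overline{Y_j}+b_jY_j$ with
\[
Y_j:=\frac{\Gamma(-\ii\nu_j)}{\sqrt{\nu_j}\,|\Gamma(\ii\nu_j)|}\Big(\frac{e^x}2\Big)^{\ii\nu_j}\ \ (\nu_j>0),\qquad Y_j:=1+\ii\big(x-\ln2-\Gamma'(1)\big)\ \ (\nu_j=0).
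\]
In these coordinates
\begin{equation}\label{flux}
\Im\big(F'\cdot\overline F\big)=|b|^2-|a|^2 .
\end{equation}

Put $\rho_j(\tau):=\sqrt{\nu_j}\,|\Gamma(\ii\nu_j)|e^{-\ii\nu_j\tau}$ if $\nu_j>0$, and $\rho_j(\tau):=\tau+\ii$ if $\nu_j=0$. Then $\Theta_j=\overline{\rho_j}/\rho_j$. The series for the Macdonald functions \cite[\S\S10.25, 10.27, 10.31]{DLMF} give, for $x\le\tau+1$,
\begin{equation}\label{bessel}
K_{\ii\nu_j}(e^{x-\tau})=\Re\big(\rho_j(\tau)Y_j(x)\big)+O\big((1+|x-\tau|)e^{2(x-\tau)}\big),
\end{equation}
and this relation may be differentiated in $x$. For $b\in\C^m$ define $g$ by
\begin{equation}\label{g}
g_j(x):=2b_j\,\rho_j(\tau)^{-1}K_{\ii\nu_j}(e^{x-\tau}).
\end{equation}
This function solves $(L+e^{2(x-\tau)})g=0$ and decays superexponentially at $+\infty$. Its \emph{leading part} at $-\infty$ is the element of $\cS$ with coordinates $(\Theta(\tau)b,b)$.

\begin{lem}\label{le:1D}
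Let $\varsigma>0$. For every functional $\ell\in(e^{\varsigma x}H^1_0(x_1,\infty))^*$ the equation $Lf=\ell$ has a solution $f\in e^{-\varsigma x}H^1(x_1,\infty)$.
\end{lem}

\begin{proof}
It is enough to treat one component. Write $\ell=\ell_0+\ell_1'$ with $\ell_0,\ell_1\in e^{-\varsigma x}L^2$. Let $s(y):=\nu_j^{-1}\sin\nu_jy$, or $s(y):=y$ if $\nu_j=0$. Then
\[
f(x):=\int_x^\infty\big(s'(y-x)\ell_1(y)-s(y-x)\ell_0(y)\big)\dd y
\]
is a solution. It lies in $e^{-\varsigma x}H^1$ by Young's inequality.
\end{proof}

\subsection{Solutions at the threshold}
Take $x_1$ so large that $\vartheta\le\frac12$ and $\vartheta<\frac12(\lambda_{m+1}-\mu^2)$ on $[x_1,\infty)$. Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ for $x\le x_1$ and $\zeta=1$ for $x\ge x_1+1$. Put $\xi_t(x):=1-\zeta(x-t+x_1)$, so that $\xi_t=1$ for $x\le t$ and $\xi_t=0$ for $x\ge t+1$.

Let $\cV^{\pm\mu}:=e^{\mp\mu x_+}\cV$, where $x_+:=\max\{x,0\}$. The form $q$ is continuous on $\cV^\mu\times\cV^{-\mu}$. A \emph{test function} is an element of $\cV$ that vanishes for large $x$. Test functions are dense in $\cV^{\pm\mu}$.

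Let $\cL$ be the space of those $F\in\cS$ for which there is $z\in\cV^\mu$ such that $Z:=\Psi\zeta F+z$ satisfies
\begin{equation}\label{zero}
q[Z,\phi]=0\quad\text{for all test functions }\phi .
\end{equation}

\begin{lem}\label{le:U}
There is a unitary matrix $U$, independent of $\mu$, such that $\cL=\{b=Ua\}$. For $F\in\cL$ one can choose $z$ so that
\begin{equation}\label{zdecay}
\|z\|_{\cV^\mu}+\|e^{2\mu x}\Psi^*z\|_{H^1(x_1,\infty)}\le C|b| .
\end{equation}
\end{lem}

\begin{proof}
\step1 Let $F\in\cL$. Taking $\phi=\xi_tZ$ in \eqref{zero} gives $\Im\int\xi_t'\ps{Z'}Z\dd x=0$. We have $\Psi^*\Psi'=O(\eta^2)$, $z\in\cV^\mu$, and $F$ grows at most linearly. So, letting $t\to\infty$ and using \eqref{flux}, we get $|a|=|b|$. Hence $\dim\cL\le m$, and in case of equality $\cL$ is the graph of a unitary matrix.

\step2 Let $\mathcal X:=\Psi\zeta\cS\oplus\cV^\mu\subset\cV^{-\mu}$. For $F\in\cS$ and a test function $\phi$, Lemma~\ref{le:R} gives
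\begin{equation}\label{qF}
q[\Psi\zeta F,\phi]=\int[L,\zeta]F\cdot\overline{\Psi^*\phi}\dd x+R[\zeta F,\phi].
\end{equation}
As $\mu<\beta$, the right-hand side is continuous in $\phi\in\cV^{-\mu}$. Hence $w\mapsto q[w,\cdot]$ defines a bounded operator $\mathsf B:\mathcal X\to(\cV^{-\mu})^*$. We claim that $\mathsf B$ is Fredholm of index $m$.

Impose the $m$ conditions $\Psi^*w(x_1)=0$ on $w\in\mathcal X$ and the $m$ conditions $\Psi^*\phi(x_1)=0$ on $\phi\in\cV^{-\mu}$. This changes neither the Fredholm property nor the index. Set
\begin{align*}
\cW&:=\{v\in\cV:\Psi^*v=0\text{ for }x\ge x_1\},\\
\mathcal F&:=\{f\in\cS+e^{-\mu x}H^1(x_1,\infty):f(x_1)=0\}.
\end{align*}
Then $w=\Psi f+v$ and $\phi=\Psi\tilde f+\tilde v$, with independent variables $f\in\mathcal F$, $v\in e^{-\mu x_+}\cW$, $\tilde f\in e^{\mu x}H^1_0$ and $\tilde v\in e^{\mu x_+}\cW$. By \eqref{proj},
\[
q[w,\phi]=\fa[f,\tilde f]+q[v,\tilde v]+R[f,\phi]+\overline{R[\tilde f,v]} .
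\]

The first term defines $L:\mathcal F\to(e^{\mu x}H^1_0)^*$. This operator is onto by Lemma~\ref{le:1D}, since the value at $x_1$ can be corrected by an element of $\cS$. Its kernel $\{F\in\cS:F(x_1)=0\}$ has dimension $m$.

For the second term, note that for $v\in\cW$
\[
\Re q[e^{-\mu x_+}v,e^{\mu x_+}v]=q[v]-\mu^2\int_0^\infty\|v\|^2\dd x .
\]
In Lemma~\ref{le:split} only the channels $j>m$ contribute for such $v$. By the choice of $x_1$, this form is coercive on $\cW\cap\cV_1$, which has finite codimension in $\cW$. By the Lax--Milgram lemma, the second term defines a Fredholm operator of index zero.

The last two terms define compact operators. Indeed, by \eqref{Rest} the contribution of $x>X$ has norm $O(Xe^{-(\beta-\mu)X})$. On $(x_1,X)$ each term of $R$ is controlled by the $L^2$ norm of one of its two arguments, so Rellich's theorem applies. The claim follows.

\step3 Let $\mathcal K:=\ker\mathsf B\cap\cV^\mu$. If $\phi\in\mathcal K$ and $w\in\mathcal X$, then
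\[
(\mathsf Bw)(\phi)=q[w,\phi]=\lim_{t\to\infty}\overline{q[\phi,\xi_tw]}=0 .
\]
So the cokernel of $\mathsf B$ has dimension at least $\dim\mathcal K$, and $\dim\ker\mathsf B\ge m+\dim\mathcal K$. Since $\cL\cong\ker\mathsf B/\mathcal K$, we get $\dim\cL\ge m$. By Step~1, $\cL$ is the graph of a unitary matrix $U$.

The space $\cL$ does not depend on $\zeta$ or $x_1$, and it can only shrink as $\mu$ increases. Its dimension is always $m$, so it does not depend on $\mu$.

\step4 Choose $z$ linearly in $F\in\cL$. For $f\in C_0^\infty(x_1+1,\infty)$, equations \eqref{proj} and \eqref{zero} give
\[
\fa[f,\Psi^*z]=-R[f,\Psi F]-R[f,z].
\]
By \eqref{Rest} and $\mu<\beta$, the right-hand side is bounded by $C\|e^{-2\mu x}f\|_{H^1}$. By Lemma~\ref{le:1D} with $\varsigma=2\mu$, the function $\Psi^*z$ differs on $(x_1+1,\infty)$ from an element of $e^{-2\mu x}H^1$ by an element of $\cS$. The latter lies in $e^{-\mu x}L^2$ and therefore vanishes. As $\cL$ is finite-dimensional, \eqref{zdecay} follows.
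\end{proof}

\subsection{Quasimodes}\label{ss:quasi}

\begin{proof}[Proof of Proposition~\ref{pr:window}]
Let $U$ be given by Lemma~\ref{le:U}. Put
\[
k:=e^{-t},\quad k_n:=e^{-\tau_n},\quad q_n:=q+k_n^2(\cdot,\cdot)_\fH,\quad\xi:=\xi_t,\quad\omega:=\min\{e^x,e^t\}.
\]
We write $X\lesssim Y$ for $X\le Ct^CY$. Note that $\#\mathcal I$ is bounded and $k_n\asymp k$ for $n\in\mathcal I$.

\step1 \emph{Construction.} If $b\in\ker(I-U\Theta(\tau_n))$, the leading part of the function \eqref{g} with $\tau=\tau_n$ belongs to $\cL$. Two such functions attached to different roots are orthogonal in $L^2(\R,e^{2x}\dd x)$. Indeed, the boundary term in Green's formula is the Wronskian $F'\cdot\overline{\tilde F}-F\cdot\overline{\tilde F'}$ of their leading parts, and it vanishes on $\cL$ by polarisation of \eqref{flux}.

We thus obtain an orthonormal family $g_n$, $n\in\mathcal I$, with leading parts $F_n\in\cL$. Normalisation forces $|b_j/\rho_j|\le Ck$ in \eqref{g}, hence $|b|\lesssim k$. Let $z_n$ correspond to $F_n$ as in Lemma~\ref{le:U}. By \eqref{bessel} and \eqref{zdecay},
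\begin{equation}\label{sizes}
\begin{gathered}
|g_n|+|g_n'|\lesssim k\quad(x\ge0),\\
|g_n-F_n|+|g_n'-F_n'|\lesssim k^3e^{2x}\quad(0\le x\le t+1),\\
\|z_n\|_{\cV^\mu}+\|e^{2\mu x}\Psi^*z_n\|_{H^1}\lesssim k,\qquad\|\xi z_n\|_\fH+\|\omega\xi z_n\|_\cV\lesssim k^\mu .
\end{gathered}
\end{equation}
Also $\|e^x(1-\zeta)g_n\|_{L^2}\lesssim k$. Therefore the functions
\[
w_n:=\Psi\zeta g_n+\xi z_n\in\dom q
\]
satisfy $|(w_n,w_l)_\fH-\delta_{nl}|\lesssim k^\mu$.

\step2 \emph{Residuals.} We show that, for $n,l\in\mathcal I$ and $\phi\in\dom q$,
\begin{equation}\label{res}
|q_n[w_n,\phi]|\lesssim k^{2+\mu}\|\omega\phi\|_\cV,\qquad|q_n[w_n,w_l]|\lesssim k^{2+2\mu}.
\end{equation}
We omit the index $n$ on $g,F,z$. By \eqref{proj}, the equation for $g$ and the Leibniz rule,
\begin{align*}
q_n[\Psi\zeta g,\phi]&=\int[L,\zeta]g\cdot\overline{\Psi^*\phi}\dd x+R[\zeta g,\phi],\\
q[\xi z,\phi]&=q[z,\xi\phi]+\int\xi'\big(\ps z{\phi'}-\ps{z'}\phi\big)\dd x .
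\end{align*}
By \eqref{zero}, $q[z,\xi\phi]=-q[\Psi\zeta F,\xi\phi]$, which is computed in \eqref{qF}. Thus $q_n[w_n,\phi]=I_1+\dots+I_5$, where
\begin{gather*}
I_1:=\int[L,\zeta](g-F)\cdot\overline{\Psi^*\phi}\dd x,\qquad I_2:=R[\zeta(g-F),\xi\phi],\qquad I_3:=R[\zeta g,(1-\xi)\phi],\\
I_4:=\int\xi'\big(\ps z{\phi'}-\ps{z'}\phi\big)\dd x,\qquad I_5:=k_n^2(\xi z,\phi)_\fH .
\end{gather*}
Use \eqref{sizes}, the first bound in \eqref{Rest} and the Cauchy--Schwarz inequality. The five terms are then $\lesssim\|\omega\phi\|_\cV$ times, respectively,
\[
k^3,\qquad k^{2+\beta},\qquad k^{2+\beta},\qquad k^{2+\mu},\qquad k^{2+\mu}.
\]
This proves the first bound in \eqref{res}. Together with \eqref{sizes} it gives $|q_n[w_n,\xi z_l]|\lesssim k^{2+2\mu}$.

It remains to treat $\phi=\Psi\zeta g_l$. Here $|I_1|\lesssim k^4$, and the second bound in \eqref{Rest} gives $|I_2|+|I_3|\lesssim k^{2+2\beta}$. On the support of $\xi'$,
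\[
\ps z{\phi'}-\ps{z'}\phi=\Psi^*z\cdot\overline{g_l'}-(\Psi^*z)'\cdot\overline{g_l}+2\ps z{\Psi'g_l}.
\]
By \eqref{sizes} and Proposition~\ref{pr:trans}\,(ii), $|I_4|\lesssim k^{2+2\mu}+k^{2+\mu+\beta}$. Finally,
\[
|I_5|\lesssim k^3\int_{x_1}^{t+1}e^{2x}|\Psi^*z|\dd x\lesssim k^{2+2\mu}.
\]
Since $\mu<\beta\le1$, \eqref{res} is proved.

\step3 \emph{Proof of {\rm(i)}.} As $|\omega'|\le\omega\le e^x$, for $\phi\in\dom q$ we have
\begin{equation}\label{cacc}
\|\omega\phi\|^2_\cV=\Re q[\phi,\omega^2\phi]+\int\big(\omega'^2+C_0\omega^2\big)\|\phi\|^2\dd x\le\Re q[\phi,\omega^2\phi]+C\|\phi\|_\fH^2 .
\end{equation}
Since $\omega\le k^{-1}$, this implies
\begin{equation}\label{graph}
\|\omega\phi\|_\cV\le C\big(k^{-2}\|\sT\phi\|_\fH+\|\phi\|_\fH\big),\qquad\phi\in\dom\sT .
\end{equation}
Put $y_n:=(1-P)w_n$. The distance from $-k_n^2$ to the spectrum of $\sT$ on $\ker P$ is at least $ck^2$. So $\phi:=(\sT+k_n^2)^{-1}y_n\in\ker P$ is well defined, and $\|\omega\phi\|_\cV\le Ck^{-2}\|y_n\|_\fH$ by \eqref{graph}. As $q_n[w_n,\phi]=\|y_n\|^2_\fH$, the first bound in \eqref{res} yields
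\begin{equation}\label{y}
\|y_n\|_\fH\lesssim k^\mu .
\end{equation}
The Gram matrix of the vectors $Pw_n$ thus tends to the identity as $t\to\infty$. This proves (i).

\step4 \emph{Proof of {\rm(ii)}.} As in the Kato--Temple inequality, the eigenvalue error is quadratic in the residual. By \eqref{graph}, $\|\omega P\phi\|_\cV\le C\|\phi\|_\fH$. Hence
\[
|q_n[y_n,\phi]|=|q_n[w_n,(1-P)\phi]|\lesssim k^{2+\mu}\big(\|\omega\phi\|_\cV+\|\phi\|_\fH\big).
\]
Take $\phi=\omega^2y_n$, and note that $\|\omega^3y_n\|_\cV\le Ck^{-2}\|\omega y_n\|_\cV$. With \eqref{cacc} and \eqref{y} we obtain
\[
\|\omega y_n\|_\cV^2\lesssim k^\mu\|\omega y_n\|_\cV+k^{2\mu},
\]
that is, $\|\omega y_n\|_\cV\lesssim k^\mu$. Both bounds in \eqref{res} now give
\[
\big|\big((\sT+k_n^2)Pw_n,Pw_l\big)_\fH\big|=\big|q_n[w_n,w_l]-q_n[w_n,y_l]\big|\lesssim k^{2+2\mu}.
\]
If $\rank P=\#\mathcal I$, the $Pw_n$ form an almost orthonormal basis of the range of $P$. In this basis the matrix of $\sT$ differs from $\diag(-k_n^2)$ by entries $\lesssim k^{2+2\mu}$. Each connected component of the union of its Gershgorin discs contains as many eigenvalues as discs. The eigenvalues are real and the number of discs is bounded, so (ii) follows.
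\end{proof}

\section{Optimality of the remainder for $C^2$ loops}\label{s:4}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $\mathcal U:=\{u\in C^2(\R/2\pi\mathbb Z):0<u<\pi\}$. For $u\in\mathcal U$, let $\gamma_u$ be the loop with polar angle $u(\varphi)$ at longitude $\varphi$. Write $Q_u$ for its form, $\cN_u(E)$ for its counting function at $-\alpha^2/4-E$, and $\sA(u):=\sA_{\gamma_u}$. The function $\sA$ is continuous on $\mathcal U$.

\step1 Fix $u$ and $E$. We claim that $\cN_v(E)\le\cN_u(E/2)$ for all $v$ in a $C^1$ neighbourhood of $u$. Shifting the polar angle by $v-u$, with a cut-off near the poles, gives a diffeomorphism of $\Sp^2$ that maps $\gamma_u$ to $\gamma_v$ and is $C^1$-close to the identity. Extend it homogeneously to $\R^3$. The pull-back of $Q_v+(\alpha^2/4+E)\|\cdot\|^2$ then differs from $Q_u+(\alpha^2/4+E)\|\cdot\|^2$ by at most $\varepsilon\|\cdot\|^2_{H^1}$, with $\varepsilon$ as small as we wish. Since $\|f\|^2_{H^1}\le C(Q_u[f]+C\|f\|^2)$, the pull-back is at least
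\[
(1-C\varepsilon)\big(Q_u+(\alpha^2/4+E/2)\|\cdot\|^2\big)
\]
for small $\varepsilon$. The claim follows from the min-max principle.

\step2 The curvature of $\gamma_u$ has the form $\kappa_u=c(u,u')u''+\tilde c(u,u')$, with $c,\tilde c$ smooth and $c$ nowhere zero. For $\epsilon>0$ put $u_j:=u+\epsilon j^{-2}\cos j\varphi$. Then $\|u_j-u\|_{C^2}\le3\epsilon$, $u_j\to u$ in $C^1$, and $\kappa_{u_j}^2\to\kappa_u^2+\epsilon^2c^2/2$ weakly-$*$ in $L^\infty$. The embedding $H^1\subset L^2$ on the circle is compact. Hence the eigenvalues of $\mathsf K_{\gamma_{u_j}}$ converge to those of $\mathsf K_{\gamma_u}-\epsilon^2c^2/8$. A constant test function shows that $\lambda_1(\mathsf K_{\gamma_u})\le0$. Therefore $\sA(u_j)\to\sA_*$ for some $\sA_*>\sA(u)$.

\step3 Let $\mathcal O_n$ be the interior of the set of those $v\in\mathcal U$ for which
\[
\cN_v(E)<\sA(v)|\ln E|-n\varrho(E)\quad\text{for some }E<1/n .
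\]
Given $u$ and $\epsilon$, Theorem~\ref{th:count}\,(ii) provides $E<1/n$ with $\cN_u(E/2)<\sA_*|\ln E|-n\varrho(E)$. By Steps~1 and~2 and the continuity of $\sA$, we have $u_j\in\mathcal O_n$ for large $j$. So each $\mathcal O_n$ is open and dense in $\mathcal U$. By Baire's theorem $\bigcap_n\mathcal O_n$ is dense, and each of its elements has the required property.
\end{proof}

\appendix
\section{Construction of the transverse modes}\label{s:A}

\begin{proof}[Proof of Proposition~\ref{pr:trans}]
For $r\le1$ the lower bound on $h_x$ follows from the trace inequality. So let $r\ge1$.

\step1 \emph{Tubular coordinates.} Let $\gamma_1$ be a relatively compact neighbourhood of $\overline\gamma$ in $\Sigma$. For small $\ell>0$, the map $(s,t)\mapsto s\cos t+n(s)\sin t$ is bi-Lipschitz on $\gamma_1\times(-\ell,\ell)$. We identify this set with its image and put $\cT:=\gamma\times(-\ell,\ell)$. Let $S:=-\mathrm dn$ be the shape operator, and set
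\begin{gather*}
J:=\det(\cos t-S\sin t),\qquad B:=J(\cos t-S\sin t)^{-2},\\
W:=J^{1/2}\partial_t^2J^{1/2}+\frac{(d-2)^2}4J,\qquad D:=\partial_t+r\sgn t+\frac{\partial_tJ}{2J}.
\end{gather*}
The volume element is $J\dd s\dd t$. The functions $J,B,W$ are smooth in $t$, with bounds uniform in $s$. At $t=0$ we have $J=1$, $B=I$, $\partial_tJ=-\kappa$ and $\partial_t^2\ln J=-(d-2)-\sum_i\kappa_i^2$. Therefore $W(\cdot,0)=V-\frac14$.

For $f\in H^1(\R)$,
\begin{equation}\label{1dgap}
\int\big(|f'|^2+r^2|f|^2\big)\dd t-2r|f(0)|^2=\int|f'+r\sgn(t)f|^2\dd t .
\end{equation}
This form has spectrum $\{0\}\cup[r^2,\infty)$, with normalised ground state $e_r(t):=\sqrt r\,e^{-r|t|}$. Apply \eqref{1dgap} to $J^{1/2}v(s,\cdot)$. If $v$ vanishes near $|t|=\ell$, we find that the part of $h_x[v]$ coming from $\cT$ equals
\begin{equation}\label{tube}
\iint_\cT\big(J|Dv|^2+B\nabla_sv\cdot\overline{\nabla_sv}+W|v|^2\big)\dd s\dd t .
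\end{equation}

\step2 \emph{Coercivity.} Choose smooth $\chi_1(t),\chi_2(t)$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1\in C_0^\infty(-\ell,\ell)$ equals $1$ for $|t|\le\ell/2$. For $v\in H^1(\Sp^{d-1})$, regard $\tilde v:=\chi_1v|_\cT$ as a function on $\gamma\times\R$, and put
\[
\hat v(s):=\int\tilde v(s,t)e_r(t)\dd t .
\]
Norms of functions on $\gamma\times\R$ refer to $L^2(\dd s\dd t)$. The IMS formula in $\cT$ and \eqref{tube} show that, for a large $C_0$,
\begin{equation}\label{coer}
\|v\|^2\le\|v\|_x^2,\quad\ \|D\tilde v\|^2+\|\nabla_s\tilde v\|^2+r^2\|\chi_2v\|^2_{L^2(\cT)}+\int_{\cT^c}\!\big(|\nabla v|^2+r^2|v|^2\big)\le C\|v\|_x^2 .
\end{equation}
The spectral gap of \eqref{1dgap} gives $r\|\tilde v-\hat ve_r\|\le C(\|D\tilde v\|+\|\tilde v\|)$. On the outer side of $\partial\gamma$ we have the trace inequality
\[
\|g\|^2_{L^2(\partial\gamma)}\le Cr^{-1}\int_{\gamma_1\setminus\gamma}\big(|\nabla g|^2+r^2|g|^2\big).
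\]
Apply it to $v(\cdot,t)$, integrate in $t$, and use the last term in \eqref{coer}. Altogether,
\begin{equation}\label{hat}
\begin{gathered}
\|\hat v\|_{H^1(\gamma)}+r\|\tilde v-\hat ve_r\|+r^{1/2}\|\hat v\|_{L^2(\partial\gamma)}\le C\|v\|_x,\\
\|v\|\le C\|\hat v\|_{L^2(\gamma)}+Cr^{-1}\|v\|_x .
\end{gathered}
\end{equation}

\step3 \emph{Trial functions.} Let $(\varphi_j)$ be a real orthonormal basis of eigenfunctions of $\sK$. Each $\varphi_j$ is bounded \cite[Thm.~8.15]{GT}. Moreover, $\partial_\nu\varphi_j\in L^2(\partial\gamma)$. This is Ne\v cas' theorem \cite[Thm.~4.24]{McL}, applied in charts: on a Lipschitz domain, an $H^1_0$ solution of a symmetric elliptic equation with Lipschitz principal coefficients and $L^2$ right-hand side has its conormal derivative in $L^2$ of the boundary.

Let $\Delta_N$ be the Neumann Laplacian on $\gamma$, and put $\tilde\kappa_r:=\exp(r^{-2}\Delta_N)\kappa$. Then $\|\tilde\kappa_r\|_\infty\le\|\kappa\|_\infty$. By the spectral theorem, $\partial_x\tilde\kappa_r$ and $\partial_x^2\tilde\kappa_r$ are bounded in $L^2(\gamma)$, and
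\[
\|\tilde\kappa_r-\kappa\|_{L^2}+r^{-1}\|\nabla\tilde\kappa_r\|_{L^2}\le C\eta(x)
\]
for some continuous non-increasing $\eta\to0$. We also require $\eta\ge r^{-1}$, and $\eta\ge r^{-1/2}$ if $\partial\gamma\ne\varnothing$. Since $H^\beta(\gamma)=\dom(1-\Delta_N)^{\beta/2}$, the choice $\eta=r^{-\beta}$ is admissible under \eqref{R}.

Fix an even $\chi\in C_0^\infty(-\ell/2,\ell/2)$ equal to $1$ near $0$. Define
\[
p_j:=\chi(t)e_r(t)\varphi_j(s)\Big(1+\frac t2\tilde\kappa_r(s)\Big)\ \text{ in }\cT,\qquad p_j:=0\ \text{ elsewhere}.
\]
These functions have the regularity in $x$ required in (i). Each $\partial_x^le_r$ is $e_r$ times a polynomial in $r|t|$, so every factor $t$ costs $O(r^{-1})$ in $L^2$. We have
\[
Dp_j=e_r\varphi_j\big(\tfrac12\chi(\tilde\kappa_r-\kappa)+O(|t|)\big),\qquad\nabla_sp_j=\chi e_r\big(\nabla\varphi_j+\tfrac t2\nabla(\tilde\kappa_r\varphi_j)\big),
\]
and $\|\nabla(\tilde\kappa_r\varphi_j)\|_{L^2}\le Cr\eta$. Hence, for $l\le2$,
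\begin{equation}\label{p}
\begin{gathered}
\|Dp_j\|+\|B\nabla_sp_j-e_r\nabla\varphi_j\|+\|Wp_j-(V-\tfrac14)\varphi_je_r\|\le C\eta,\\
\|J\partial_x^lp_j-\varphi_j\partial_x^le_r\|\le Cr^{-1}.
\end{gathered}
\end{equation}
A direct computation with $\partial_xe_r=(\frac12-r|t|)e_r$ gives
\begin{equation}\label{BH}
\int e_r\,\partial_xe_r\dd t=0,\qquad\int(\partial_xe_r)^2\dd t=-\int e_r\,\partial_x^2e_r\dd t=\frac14 .
\end{equation}

\step4 \emph{Pairing with an arbitrary $v$.} By \eqref{hat}, \eqref{p} and \eqref{BH}, up to errors $O(r^{-1})\|v\|_x$,
\begin{equation}\label{pair}
\ps{p_j}v\approx(\varphi_j,\hat v)_{L^2(\gamma)},\qquad\ps{p_j'}v\approx0,\qquad\ps{p_j''}v\approx-\tfrac14(\varphi_j,\hat v)_{L^2(\gamma)} .
\end{equation}
Polarising \eqref{tube}, and using \eqref{coer}, \eqref{p} and Green's formula, we get
\begin{align*}
h_x[p_j,v]&=\int_\gamma\Big(\nabla\varphi_j\cdot\overline{\nabla\hat v}+(V-\tfrac14)\varphi_j\overline{\hat v}\Big)+O(\eta)\|v\|_x\\
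&=(\lambda_j-\tfrac14)(\varphi_j,\hat v)_{L^2(\gamma)}+\int_{\partial\gamma}\partial_\nu\varphi_j\,\overline{\hat v}+O(\eta)\|v\|_x .
\end{align*}
The boundary integral is $O(r^{-1/2})\|v\|_x$ by \eqref{hat}. This proves the first bound in (ii) for $p_j$.

\step5 \emph{Matrix elements.} Expand $J,B,W$ to first order in $t$. Since $\chi$ and $\partial_x^le_r$ are even, the terms linear in $t$ integrate to zero. The remaining corrections carry a factor $t^2$, apart from $\iint JDp_iDp_j=O(\eta^2)$. For $l,l'\le2$ this gives
\begin{align*}
\ps{\partial_x^lp_i}{\partial_x^{l'}p_j}&=\delta_{ij}\int\partial_x^le_r\,\partial_x^{l'}e_r\dd t+O(r^{-2}),\\
h_x[p_i,p_j]&=(\lambda_j-\tfrac14)\delta_{ij}+O(\eta^2).
\end{align*}
With \eqref{BH}, we obtain the bounds in (i) and the second bound in (ii) for $p_j$. Moreover, for any fixed $M$, the Gram matrix $G$ of $p_1,\dots,p_M$ satisfies $G-I,\ G',\ G''=O(r^{-2})$. So for large $x$ the orthonormal functions $\psi_j:=\sum_i(G^{-1/2})_{ij}p_i$ satisfy (i) and (ii) as well.

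\step6 \emph{The gap.} As $H^1(\gamma)$ is compactly embedded in $L^2(\gamma)$, there are $\varepsilon_M\to0$ such that
\[
\|g\|_{L^2(\gamma)}\le\sum_{j\le M}|(g,\varphi_j)_{L^2(\gamma)}|+\varepsilon_M\|g\|_{H^1(\gamma)},\qquad g\in H^1(\gamma).
\]
If $v\perp p_1,\dots,p_M$, then \eqref{hat} and \eqref{pair} give $\|v\|\le(C\varepsilon_M+C_Mr^{-1})\|v\|_x$, with $C$ independent of $M$. Choose first $M>m$ and then $x_0$ so large that $(C_0+1)\|v\|^2\le\frac12\|v\|_x^2$ for all such $v$ and all $x\ge x_0$. This is (iii).
\end{proof}

\end{document}
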